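\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\geqm}{\gamma_{\mathrm{eq}}}
\newcommand{\gneqm}{\gamma_{\mathrm{neq}}}

\begin{document}

\title{Spontaneous and Optimal Rectification in Nonequilibrium Steady States of Open Fermionic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous dissipation is known to drive a steady particle current when the dissipator or the Hamiltonian singles out a direction. We prove that neither has to. For the tight-binding ring at any filling, we construct finite-range, number-conserving Lindblad operators, each real and of definite parity, whose weak-coupling steady state carries a current of spontaneously chosen sign. Its magnitude can be brought arbitrarily close to the limit set by the Pauli principle, and its sign persists for a time exponential in the system size. These operators are quartic in the fermions, and we show that bilinear ones cannot do the same. For nonreciprocal bilinear operators of range $r$, the best possible current falls short of the Pauli limit by an amount of exact order $\sqrt r\,e^{-\pi\sqrt{2r}}$. This order is attained by a pure steady state at every coupling strength. All results are derived from the many-body master equation, without assuming a generalized Gibbs ensemble.
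\end{abstract}

\maketitle

\section{Introduction}

Engineered dissipation can select many-body steady states that are absent in equilibrium \cite{Diehl08,Kraus08}. A simple example is a ring that carries a permanent current because every site is coupled to the same kind of reservoir \cite{Keck18}. If the Hamiltonian conserves the current, even a very weak coupling produces a current of order one \cite{Lange}.

Yamamoto, Ashida, and Kawakami \cite{YAK} asked which homogeneous baths rectify a fermionic current. Using a time-dependent generalized Gibbs ensemble (tGGE), they found two mechanisms. The first is a nonreciprocal Lindblad operator that is bilinear in the fermions. The second is a reciprocal Lindblad operator combined with a Hamiltonian that breaks both inversion and time-reversal symmetry. Later work has clarified the role of these symmetries for measurement-induced currents \cite{Antonic}, and has extended the tGGE analysis to nonreciprocal spin chains \cite{Marche} and to charge and spin currents in two dimensions \cite{Halati}. In all these models the equation of motion fixes the direction of the current.

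Spontaneous motion has been studied in quantum versions \cite{Khasseh,Assent} of the active Ising model \cite{Solon}. There, directed incoherent hopping pushes two species in opposite directions, and the evidence for order is, to our knowledge, numerical or of mean-field type. Activity-induced ferromagnetism is also known for a non-Hermitian Hamiltonian \cite{Takasan}. We know of no proof that a symmetric local dissipator can generate a coherent current in a symmetric chain. Nor do we know of a result that determines how large a current a dissipator of given range can sustain.

In this paper, we strengthen both results of Ref.~\cite{YAK}. We first treat bilinear dissipators. We prove that the stationary tGGE rate equation has a unique solution and that it describes the nonequilibrium steady state (NESS), and we determine the optimal current at each range. We then prove our main result, Theorem 3: a reciprocal dissipator can produce an almost maximal current although the Hamiltonian and the dissipator both respect inversion and time reversal.

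\section{Model}

We consider $N$ spinless fermions on a ring of $L$ sites, with $\hbar$ and the hopping amplitude set to one. With $c_j=L^{-1/2}\sum_ke^{ikj}c_k$ and $n_k=c_k^\dag c_k$, the Hamiltonian and the coherent current are
\begin{align}
H_0=\sum_kE_kn_k,\qquad E_k=-2\cos k,\qquad I=\frac2L\sum_k\sin k\;n_k .
\end{align}
At filling $\nu$, the largest possible current is $I_{\max}=(2/\pi)\sin\pi\nu$ as $L\to\infty$. It is obtained by filling the arc $|k-\pi/2|<\pi\nu$.

As in Ref.~\cite{YAK}, the state obeys
\begin{align}
\partial_t\rho=\mathcal L\rho=-i[H_0,\rho]+\epsilon\left[\geqm\mathcal D^{\mathrm{eq}}(\rho)+\gneqm\mathcal D^{\mathrm{neq}}(\rho)\right],
\end{align}
where $\epsilon>0$ and $\geqm+\gneqm=1$. Each dissipator is a sum of terms $K\rho K^\dag-\frac12\{K^\dag K,\rho\}$. The heat bath at inverse temperature $\beta\ge0$ is that of Ref.~\cite{YAK},
\begin{align}
K^{\mathrm{eq}}_{lk}=L^{-1/2}e^{\beta(E_k-E_l)/4}c_l^\dag c_k .
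\end{align}
The nonequilibrium bath consists of all translates of finitely many number-conserving operators of degree at most four, which do not depend on $L$. It has \emph{range} $r$ if each operator acts on at most $r+1$ consecutive sites.

For $\geqm>0$ the NESS is unique. Indeed, the support of a NESS is invariant under all Lindblad operators, and the $K^{\mathrm{eq}}_{lk}$ act irreducibly on the $N$-particle space. Every NESS therefore has full rank, whereas the line through two distinct ones would contain a NESS of lower rank.

By the \emph{weak-coupling limit} we mean any limit in which
\begin{align}
L\to\infty,\qquad N/L\to\nu\in(0,1),\qquad \epsilon L^2\ln^3L\to0,
\label{limit}
\end{align}
with all other parameters fixed. This includes taking $\epsilon\to0$ first.

\section{Steady states at weak coupling}

We write $\av{\cdot}$ for the expectation in a NESS, and $\Pr$ for probabilities in a joint measurement of the $n_k$. Functions of the $n_k$ are called diagonal. A real diagonal $F$ commutes with $H_0$, so stationarity gives the exact identity
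\begin{align}
\sum_K\gamma_K\,\mathrm{Re}\,\av{K^\dag[F,K]}=0,
\label{stat}
\end{align}
where $\gamma_K$ is $\geqm$ or $\gneqm$ according to the bath. To evaluate it we need operators of the form
\begin{align}
O=\frac1L\sum_{q\ne0}\sum_{k,k'}c_{k'}^\dag c_{k'+q}\,c_{k+q}^\dag c_k\;h_{qkk'},
\label{form}
\end{align}
with diagonal $h_{qkk'}$. We call a term \emph{resonant} if $k'=k$ or $k+k'+q=\pi$ modulo $2\pi$. The second case occurs only for even $L$.

The following lemma is a quantitative secular approximation in the spirit of Davies \cite{Davies}. Its error is measured relative to a weight, which will give access to exponentially small probabilities. Let $Z=\sum_k\sigma_kn_k$ with $\sigma_k\in\{0,\pm1\}$. A \emph{weight} is a function $\psi(Z)>0$ with $|\ln\psi(Z+1)-\ln\psi(Z)|\le1$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $\psi$ is a weight and $|h_{qkk'}|\le\psi$, the nonresonant terms contribute at most $C\epsilon L^3\ln^3L\,\av\psi$ to $\av O$ in absolute value. The constant $C$ depends only on the baths.}\medskip

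The proof is in Appendix~\ref{appA}. In the limit \eqref{limit} the bound is $o(L)\av\psi$.

\section{Results}

\subsection{Optimal rectification by nonreciprocal dissipators}

We begin with the bilinear class of Ref.~\cite{YAK},
\begin{align}
K_{ja}=\frac1L\sum_{k,l}e^{i(k-l)j}\Delta_a(k,l)\,c_l^\dag c_k .
\label{bilinear}
\end{align}
Adding constants to these operators would not change Eq.~\eqref{stat}. The rate of scattering from $k$ to $l$ is proportional to
\begin{align}
W(k,l)=\geqm e^{\beta(E_k-E_l)/2}+\gneqm\sum_a|\Delta_a(k,l)|^2 .
\end{align}
With $\int_k=\int_{-\pi}^\pi dk/2\pi$, the stationary tGGE rate equation for a profile $0\le\bar n\le1$ reads
\begin{align}
[1-\bar n(k)]G(k)=\bar n(k)\Lambda(k),\qquad
G(k)=\int_lW(l,k)\bar n(l),\qquad
\Lambda(k)=\int_lW(k,l)[1-\bar n(l)].
\label{rate}
\end{align}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $W\not\equiv0$. Up to null sets, Eq.~\eqref{rate} has exactly one solution with $\int_k\bar n=\nu$. In the limit \eqref{limit} along odd $L$, and in any NESS, $L^{-1}\sum_kf(k)n_k$ converges in probability to $\int_kf\bar n$ for every continuous $f$. In particular, $I$ converges to $\bar I=2\int_k\sin k\;\bar n(k)$.}\medskip

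The proof is in Appendix~\ref{appB}. If the dissipator is invariant under inversion or under time reversal, then $W(-k,-l)=W(k,l)$. By uniqueness $\bar n$ is even, and so $\av{I^2}\to0$. Thus bilinear dissipators cannot rectify spontaneously.

Uniqueness also shows that the asymmetry condition of Ref.~\cite{YAK} is not always sufficient. The operator $(c_j^\dag+ic_{j+1}^\dag)(c_j-ic_{j+1})$ satisfies that condition, since $|\Delta(k,l)|^2=4(1+\sin k)(1+\sin l)$. However, $W(\pi-l,\pi-k)=W(k,l)$. At half filling this forces $\bar n(k)=1-\bar n(\pi-k)$, and hence $\bar I=0$ for all $\beta$ and $\geqm$.

We next ask how large $\bar I$ can be.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) Every bilinear dissipator of range $r\ge1$ with $W\not\equiv0$ satisfies
\begin{align}
I_{\max}-\bar I\ \ge\ \tfrac18e^{-2\beta}\sin^3(\pi\nu)\,\sqrt{2r}\;e^{-\pi\sqrt{2r}} .
\label{lower}
\end{align}
For $\geqm=0$ the factor $e^{-2\beta}$ can be dropped.}

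\emph{(b) For $\geqm=0$ and every large $r$, the translates of a single bilinear operator of range $r$ achieve
\begin{align}
I_{\max}-\bar I\ \le\ C_\nu\sqrt r\;e^{-\pi\sqrt{2r}} .
\label{upper}
\end{align}}

\emph{(c) For the dissipator in (b), let $L>4r$, $L\equiv2\pmod4$, and $N$ be even. For every $\epsilon>0$, all initial states converge to one pure state, which does not depend on $\epsilon$. Its current tends to the same $\bar I$ as $L\to\infty$ with $N/L\to\nu$.}\medskip

The proofs are in Appendices~\ref{appC} and \ref{appD}. The root-exponential law arises because, without the heat bath, $\bar n=G/(G+\Lambda)$ is a rational function of $e^{ik}$ that has to approximate a step. We use Newman's method \cite{Newman} for the lower bound and Ganelius's nodes \cite{Ganelius,Tanaka} for the upper bound. Rates of this form are classical in $L^p$ rational approximation \cite{Vyacheslavov}. Rational occupation profiles also appear in Gaussian matrix product approximations of a Fermi sea \cite{Franco}, and the accuracy of truncated linear Lindblad operators has been examined in Ref.~\cite{Westhoff}. The state in (c) is a boosted paired dark state of the type introduced in Ref.~\cite{Diehl11}; see also Ref.~\cite{Iemini}.

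\subsection{Spontaneous rectification by reciprocal dissipators}

We now go one degree beyond the bilinear class. Assume $\nu\le1/2$. Larger fillings are obtained by exchanging $c_j$ and $c_j^\dag$ in the operators below. Define the momentum sets
\begin{align}
V_+=(0,\pi),\qquad S_+=\{|k-\pi/2|<\pi\nu\},\qquad U_+=V_+\setminus S_+,
\end{align}
and let $V_-,S_-,U_-$ be their images under $k\to-k$. For each such set $\Gamma$, let $f_\Gamma$ be the Fej\'er mean of degree $R$ of its indicator function $1_\Gamma$. Then $0\le f_\Gamma\le1$, and
\begin{align}
c_j[\Gamma]=L^{-1/2}\sum_ke^{ikj}f_\Gamma(k)c_k
\end{align}
involves only the sites within distance $R$ of $j$. The local excess of right movers is measured by
\begin{align}
M_j=\frac1{2R+1}\sum_{|i-j|\le R}\left(c_i[V_+]^\dag c_i[V_+]-c_i[V_-]^\dag c_i[V_-]\right).
\end{align}
With parameters $0<\alpha<\nu$ and $g>0$, our Lindblad operators are
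\begin{align}
K_{j\pm}=c_j[V_\pm]^\dag c_j[V_\mp]\,(\alpha\pm M_j),\qquad
K'_{j\pm}=\sqrt g\;c_j[S_\pm]^\dag c_j[U_\pm].
\label{model}
\end{align}
The first pair reverses a particle, preferentially toward the direction of the local majority. This is the alignment idea of flocking models \cite{Solon,Khasseh}, applied to the momentum of a single species. The second pair speeds up slow particles in either direction, and it vanishes at half filling. The range is $4R$, independent of $L$.

Reflection about the site $j$ maps $c_j[\Gamma]$ to $c_j[-\Gamma]$. So does time reversal, that is, complex conjugation in the site basis. Both therefore exchange the labels $\pm$ in Eq.~\eqref{model}. The same dissipator is generated by $(K_{j+}+K_{j-})/\sqrt2$ and $i(K_{j+}-K_{j-})/\sqrt2$, together with the corresponding combinations of $K'_{j\pm}$. In this form, \emph{every single Lindblad operator of the nonequilibrium bath is real and has definite parity about its center}.

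Let $X=L^{-1}\sum_k\mathrm{sgn}(\sin k)\,n_k$ be the global excess of right movers.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $0<\nu<1$, $\beta\ge0$, and $0<\delta<I_{\max}$. There exist $\alpha$, $g$, $R$ and constants $\gamma_0,c>0$ with the following property. For any $0<\geqm\le\gamma_0$ and all large $L$ in the limit \eqref{limit}, odd or even, the unique NESS $\rho$ satisfies
\begin{align}
\Pr(I>I_{\max}-\delta)=\Pr(I<-I_{\max}+\delta)\ \ge\ \tfrac12-e^{-cL}.
\label{ssb}
\end{align}
Moreover, the normalized projections $\rho_\pm$ of $\rho$ onto $\pm X>0$ satisfy
\begin{align}
\|e^{t\mathcal L}\rho_\pm-\rho_\pm\|_1\le\epsilon t\,e^{-cL}\qquad(t\ge0).
\label{life}
\end{align}}

A single measurement of the current thus gives an almost maximal value with random sign, and the sign then persists for an exponentially long time.

The mechanism is as follows. Ballistic motion makes $M_j$ close to the global quantity $X$. For large $R$, the dissipator then acts like a classical process with scattering rates
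\begin{align}
W_0(k,l)=\sum_\pm\left[(\alpha\pm X)^2\,1_{V_\mp}(k)1_{V_\pm}(l)+g\,1_{U_\pm}(k)1_{S_\pm}(l)\right].
\label{W0}
\end{align}
The set $V_\pm$ contains $L(\nu\pm X)/2+o(L)$ particles and $L(1-\nu\mp X)/2+o(L)$ holes. In units of $\epsilon$, $LX$ therefore jumps by $\pm2$ at rate $L[w_\pm(X)+o(1)]$, where
\begin{align}
w_\pm(X)=\tfrac14(\alpha\pm X)^2(\nu\mp X)(1-\nu\mp X).
\label{wpm}
\end{align}
The drift of $X$ has the Landau form
\begin{align}
2(w_+-w_-)=(1-2\alpha)\,X\,(X_*^2-X^2),\qquad X_*^2=\nu^2-\frac{(\nu-\alpha)^2}{1-2\alpha}.
\label{landau}
\end{align}
Here $0<X_*<\nu$, and $X_*\to\nu$ as $\alpha\to\nu$. The drift alone does not determine the NESS, since $X=0$ is also stationary and finite $R$ produces corrections. Appendix~\ref{appE} controls these corrections and shows that fluctuations empty the neighborhood of $X=0$.

\section{Discussions}

The symmetry breaking required in Ref.~\cite{YAK} is tied to the bilinear form of the Lindblad operators. For such operators, two copies of the system driven by the same scattering events never move apart in momentum space, which leaves room for only one macroscopic steady state. Quartic operators let the scattering rate respond to the current that is already present. Four is the lowest degree at which a number-conserving dissipator can do this.

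Our results have limits. Apart from Theorem 2(c), they concern the regime \eqref{limit}, in which the coupling decreases with the system size. In particular, we do not claim long-range order in the infinite chain at fixed $\epsilon$, where domains of opposite current may form. Theorem 1 and the lower bound \eqref{lower} describe the NESS on odd rings, because even rings have additional conserved pair amplitudes \cite{Fagotti}. We have not optimized $R$, and we give no bound on the time needed to reach the NESS.

In summary, a homogeneous local bath can rectify a current with no built-in direction, and the current can approach the Pauli limit at any filling. For bilinear baths with a built-in direction, we have found the exact order of the optimal approach to that limit. It remains open how small $R$ can be, and whether the bound \eqref{lower} holds at strong coupling.

\appendix

\section{Detailed derivation of the weak-coupling estimate}
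\label{appA}

Throughout the appendices, $C$ denotes constants that are independent of $L$ and may change from line to line.

Let $B$ be a number-conserving operator of degree at most four. Write $B=\sum_{|d|\le4}B^{(d)}$, where $B^{(d)}$ raises $Z$ by $d$. These components are the Fourier coefficients of $e^{i\theta Z}Be^{-i\theta Z}$, so $\|B^{(d)}\|\le\|B\|$. Since $f(Z)B^{(d)}=B^{(d)}f(Z+d)$, every weight satisfies
\begin{align}
\|\psi^{\pm1/2}B\psi^{\mp1/2}\|\le9e^2\|B\|.
\label{conj}
\end{align}

Let $T=c_{k'}^\dag c_{k'+q}c_{k+q}^\dag c_kh$ with $|h|\le\psi$. Equation~\eqref{conj} gives $\|\psi^{-1/2}T\psi^{-1/2}\|\le C$, and hence
\begin{align}
|\av T|\le C\av\psi .
\label{single}
\end{align}
Let $\mathcal D^\dag$ be the adjoint of $\geqm\mathcal D^{\mathrm{eq}}+\gneqm\mathcal D^{\mathrm{neq}}$. Both baths obey $\sum_K\|K\|^2\le CL$. Applying Eq.~\eqref{conj} to each $K$ and $K^\dag$, we find $\|\psi^{-1/2}\mathcal D^\dag(T)\psi^{-1/2}\|\le CL$, so that $|\av{\mathcal D^\dag(T)}|\le CL\av\psi$.

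Now $[H_0,T]=\omega T$ with
\begin{align}
\omega=E_{k+q}-E_k-E_{k'+q}+E_{k'}=8\sin\frac q2\,\sin\frac{k-k'}2\,\cos\frac{k+k'+q}2 .
\end{align}
For $q\neq0$, this vanishes exactly for the resonant terms. Stationarity gives $i\omega\av T+\epsilon\av{\mathcal D^\dag(T)}=0$, so a nonresonant term obeys $|\av T|\le C\epsilon L\av\psi/|\omega|$.

The map $(q,k,k')\mapsto(q,k-k',k+k'+q)$ is at most two-to-one modulo $2\pi$. For each trigonometric factor in $\omega$, the reciprocals of its nonzero absolute values on the momentum lattice sum to $O(L\ln L)$. Hence $\sum_{\omega\ne0}|\omega|^{-1}\le CL^3\ln^3L$. Together with the prefactor $1/L$ in Eq.~\eqref{form}, this proves Lemma 1.

\section{Detailed derivation of the steady state for bilinear dissipators}
\label{appB}

\emph{Reduction to an exclusion process.} For diagonal $F$, let $\nabla_{kl}F$ be the change of $F$ when a particle hops from $k$ to $l$, defined as zero if the hop is forbidden. Then $[F,c_l^\dag c_k]=c_l^\dag c_k\nabla_{kl}F$. For one family of the form \eqref{bilinear},
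\begin{align}
\sum_jK_j^\dag[F,K_j]=\frac1L\sum_{q\ne0}\sum_{k,k'}\overline{\Delta(k',k'+q)}\,\Delta(k,k+q)\;c_{k'}^\dag c_{k'+q}c_{k+q}^\dag c_k\,\nabla_{k,k+q}F .
\label{expand}
\end{align}
The terms with $k'=k$, together with the heat bath, give
\begin{align}
\mathcal GF=\frac1L\sum_{k,l}W(k,l)\nabla_{kl}F ,
\label{gen}
\end{align}
which is the generator of an exclusion process in momentum space. Call $F$ \emph{slow} if each hop changes it by $O(1/L)$. For odd $L$, Eq.~\eqref{stat} and Lemma 1 with a constant weight give $\av{\mathcal GF}=o(1)$. This holds uniformly over slow $F$ with a given constant.

\emph{Concentration.} We run two copies of the process with the same Poisson clocks, which is the basic coupling \cite{Liggett}. Let $Ls_t$ be the number of modes occupied only in the first copy. It equals the number occupied only in the second copy, and it never increases. It drops by one whenever a clock rings for a hop from a mode of the first kind to a mode of the second kind.

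For $w>0$, let $\zeta$ be the fraction of lattice pairs with $W\le w$. The mean $\bar s_t$ of $s_t$ obeys
\begin{align}
\frac{d\bar s_t}{dt}\le-w(\bar s_t^{\,2}-\zeta),\qquad\text{so that}\qquad\bar s_t\le\sqrt\zeta+\frac1{wt}.
\end{align}
Since $W$ is real analytic and not identically zero, it is positive almost everywhere. Thus $\limsup_L\zeta\to0$ as $w\to0$. It follows that $\bar s_t\le\kappa(t)+o(1)$ for all initial configurations, with some function $\kappa(t)\to0$ as $t\to\infty$.

Let $F$ be slow and put $F_t=e^{t\mathcal G}F$. By the coupling, $F_t$ is slow with the same constant, and $\max F_t-\min F_t\le C\kappa(t)+o(1)$. Let $\mathbb E$ denote the mean in a stationary measure of $\mathcal G$. At fixed $t$ we have $\av F=\av{F_t}+o(1)$ and $\mathbb EF=\mathbb EF_t$. The variance in this measure satisfies
\begin{align}
\mathrm{Var}\,F=\mathrm{Var}\,F_t+\int_0^td\tau\;\mathbb E\,\frac1L\sum_{k,l}W(k,l)(\nabla_{kl}F_\tau)^2\le C\kappa(t)^2+\frac{Ct}L+o(1).
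\end{align}
Letting $L\to\infty$ and then $t\to\infty$, we obtain $\av F-\mathbb EF\to0$ and $\mathrm{Var}\,F\to0$.

\emph{The limiting profile.} The identity $\mathbb E\,\mathcal Gn_k=0$ reads $\mathbb E[(1-n_k)G_k-n_k\Lambda_k]=0$, where
\begin{align}
G_k=\frac1L\sum_lW(l,k)n_l,\qquad\Lambda_k=\frac1L\sum_lW(k,l)(1-n_l).
\end{align}
Both functions are slow, uniformly in $k$, so they may be replaced by their means with error $o(1)$. Take a subsequence along which the step functions $k\mapsto\mathbb En_k$ converge weakly to some $\bar n$. The means of $G_k$ and $\Lambda_k$ then converge uniformly to $G$ and $\Lambda$. Hence $\bar n$ solves Eq.~\eqref{rate} with density $\nu$.

\emph{Uniqueness.} Any solution has $G,\Lambda>0$ almost everywhere, and so $0<\bar n<1$ almost everywhere. Take two solutions of equal density and let $\Gamma=\{\bar n_1>\bar n_2\}$. Integrating Eq.~\eqref{rate} over $\Gamma$ shows that the net flux
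\begin{align}
\int_{k\in\Gamma}\int_{l\notin\Gamma}\Big\{W(k,l)\bar n(k)[1-\bar n(l)]-W(l,k)\bar n(l)[1-\bar n(k)]\Big\}
\end{align}
vanishes for both. The integrand is almost everywhere strictly larger for $\bar n_1$ than for $\bar n_2$. So $\Gamma$ or its complement is null, and equality of the densities gives $\bar n_1=\bar n_2$.

Finally, $F=|L^{-1}\sum_kf(k)n_k-\int_kf\bar n|$ is slow, and the preceding steps give $\mathbb EF\to0$. Hence $\av F\to0$, which proves Theorem 1.

\section{Detailed derivation of the optimal current}
\label{appC}

We use the variable $p=k-\pi/2\in(-\pi,\pi]$. Put $p_F=\pi\nu$, and let $\theta_b$ be the indicator of $|p|<b$. Since $\bar n$ and $\theta_{p_F}$ have equal density,
\begin{align}
I_{\max}-\bar I=2\int_p(\cos p-\cos b)(\theta_{p_F}-\bar n)\qquad\text{for every }b.
\label{deficit}
\end{align}

\subsection{Lower bound}

The nonequilibrium bath contributes nonnegative trigonometric polynomials of degree at most $r$ to $G$ and $\Lambda$. The heat bath contributes nonnegative multiples of $e^{\mp\beta E_k/2}\in[e^{-\beta},e^\beta]$. Therefore $\bar n/(1-\bar n)=G/\Lambda$ lies within a factor $e^{\pm2\beta}$ of a ratio $\mathcal R$ of two nonzero, nonnegative trigonometric polynomials of degree at most $r$.

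Introduce
\begin{align}
y=\frac{\sin[(p_F+p)/2]}{\sin[(p_F-p)/2]} .
\end{align}
This is a M\"obius function of $e^{ip}$. It maps the circle onto the extended real line and the arc $|p|<p_F$ onto $y>0$. Thus $\mathcal R$ is a rational function of $y$ of degree at most $2r$. With $|y|=e^t$, a direct computation gives
\begin{align}
|\cos p-\cos p_F|\,dp=\frac{4\sin^3p_F\;|y|\,dy}{(1+2y\cos p_F+y^2)^2}\ \ge\ \tfrac14\sin^3p_F\;e^{-2|t|}\,|dt| .
\end{align}

Define $\chi(t)=\frac12\ln[\mathcal R(e^t)/\mathcal R(-e^t)]$. The smaller of $\mathcal R(e^t)$ and $1/\mathcal R(-e^t)$ is at most $e^{\chi}$. Regarding $\bar n$ as a function of $y$, we get
\begin{align}
1-\bar n(e^t)+\bar n(-e^t)\ge\frac{e^{-2\beta}}{1+e^{\chi(t)}}\ge\tfrac12e^{-2\beta}e^{-|\chi(t)|}.
\end{align}
Equation~\eqref{deficit} with $b=p_F$ now yields
\begin{align}
I_{\max}-\bar I\ge\frac{e^{-2\beta}\sin^3p_F}{8\pi}\int_{-\infty}^\infty e^{-2|t|-|\chi(t)|}\,dt .
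\label{almost}
\end{align}

The function $2\chi$ is a signed sum of at most $4r$ terms $\ln|(e^t-\zeta)/(e^t+\zeta)|$, one for each finite zero or pole $\zeta$ of $\mathcal R$. At fixed $|\zeta|$, the absolute value of such a term is largest for real $\zeta$. Its $L^1$ norm is therefore at most
\begin{align}
\int_0^\infty\ln\left|\frac{1+y}{1-y}\right|\frac{dy}y=\frac{\pi^2}2 .
\end{align}
Hence $\int|\chi|\,dt\le\pi^2r$. By Jensen's inequality on $[-T,T]$, the integral in Eq.~\eqref{almost} is at least $2T\exp(-T-\pi^2r/2T)$. The choice $T=\pi\sqrt{r/2}$ gives Eq.~\eqref{lower}. If $\geqm=0$, we may take $\beta=0$.

\subsection{Upper bound}

We use the following theorem of Ganelius \cite{Ganelius}, in the form proved in Ref.~\cite{Tanaka} (Sec.~4.3, with exponent one). There is an absolute constant $C_0$ such that, for every large $m$, some $a_1,\dots,a_m\in(0,1)$ satisfy
\begin{align}
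\max_{0\le x\le1}\;x\prod_{i=1}^m\left|\frac{x-a_i}{x+a_i}\right|\le\eta,\qquad\eta=C_0e^{-\pi\sqrt m}.
\label{ganelius}
\end{align}

Take $m=\lfloor(r-1)/2\rfloor$. For a parameter $p_0\in(0,\pi)$, set
\begin{align}
x=\frac{\cos p-\cos p_0}2,\qquad u(p)=\sin\frac p2\prod_i(a_i-x),\qquad v(p)=\cos\frac p2\prod_i(a_i+x).
\end{align}
The Lindblad operator is
\begin{align}
K_j=B_j^\dag A_j,\qquad
A_j=\frac1{\sqrt L}\sum_pe^{ip(j+1/2)}u(p)c_p,\qquad
B_j=\frac1{\sqrt L}\sum_pe^{ip(j+1/2)}v(p)c_p,
\label{optimal}
\end{align}
where $c_p$ stands for $c_{k=p+\pi/2}$. The functions $e^{ip/2}u$ and $e^{ip/2}v$ contain only the frequencies $-m,\dots,m+1$. So $K_j$ has range $2m+1\le r$.

The rate from $p$ to $p'$ is $u(p)^2v(p')^2$. Equation~\eqref{rate} is therefore solved by
\begin{align}
\bar n=\frac{zv^2}{u^2+zv^2}
\label{profile}
\end{align}
for every $z>0$. Choose $z=\tan^2(p_0/2)$. The factor $z\cot^2(p/2)$ exceeds one for $x>0$ and is less than one for $x<0$. Hence Eq.~\eqref{ganelius} gives
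\begin{align}
|\bar n-\theta_{p_0}|\le\prod_i\left(\frac{|x|-a_i}{|x|+a_i}\right)^2\le\min(1,\eta^2/x^2).
\end{align}

Let $p_0$ vary in a fixed compact neighborhood of $p_F$ inside $(0,\pi)$. There $|x|\ge C^{-1}\big||p|-p_0\big|$, so the density of $\bar n$ is $p_0/\pi+O(\eta)$. The density is also continuous in $p_0$. For large $r$, some $p_0$ thus gives exactly the density $\nu$.

Now use Eq.~\eqref{deficit} with $b=p_0$. Replacing $\theta_{p_F}$ by $\theta_{p_0}$ can only increase the integral, so
\begin{align}
I_{\max}-\bar I\le4\int_p|x|\min(1,\eta^2/x^2)\le C\eta^2\ln(1/\eta).
\end{align}
Since $2\pi\sqrt m\ge\pi\sqrt{2r}-O(1)$, this is Eq.~\eqref{upper}.

At fixed $p_0$ and $\nu$, both $z$ and $\bar I$ depend continuously on the $a_i$. By moving the $a_i$ slightly, we can keep Eq.~\eqref{upper} and make all the numbers $\cos p_0\pm2a_i$ transcendental. We assume this from now on. Then $uv$ has no zero at a rational multiple of $\pi$, apart from $p=0$ and $p=\pi$.

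\section{Detailed derivation of the steady state at arbitrary coupling}
\label{appD}

\emph{The dark state.} For $L\equiv2\pmod4$, the lattice values of $p$ come in pairs $\pm p$ and avoid $0$ and $\pi$. On them, $\varphi_p=v(p)/u(p)$ is finite, nonzero, and odd. Following Ref.~\cite{Diehl11}, define
\begin{align}
b_p^\dag=\varphi_pc_p^\dag c_{-p}^\dag,\qquad Q^\dag=\sum_{p>0}b_p^\dag,\qquad|D\rangle\propto(Q^\dag)^{N/2}|0\rangle .
\end{align}
We have $[A_j,Q^\dag]=B_j^\dag$, so $[K_j,Q^\dag]=(B_j^\dag)^2=0$. The Hamiltonian $H_0=2\sum_p\sin p\;n_p$ also commutes with $Q^\dag$. Hence $K_j|D\rangle=H_0|D\rangle=0$.

In $|D\rangle$, a set of $N/2$ pairs has probability proportional to $\prod\varphi_p^2$. This measure is reversible for the exclusion process on $0<p<\pi$ with rates $u(p)^2v(p')^2/L$. The classical part of Appendix~\ref{appB} applies to this process and gives the limiting profile \eqref{profile}. So the current of $|D\rangle$ tends to $\bar I$.

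\emph{The Lie algebra generated by the $K_j$.} For a one-particle vector $x$, let $B^\dag(x)$ be its creation operator. Let $A(x)$ be the unique annihilation operator with $[A(x),Q^\dag]=B^\dag(x)$. The bilinear form $\Omega(x,y)=\{A(x),B^\dag(y)\}$ is nondegenerate. It is antisymmetric because $[\{A(x),A(y)\},Q^\dag]=0$. The operators
\begin{align}
E(x,y)=B^\dag(x)A(y)+B^\dag(y)A(x)
\end{align}
span the corresponding symplectic Lie algebra $\mathfrak{sp}(L,\mathbb C)$. Write $B_j^\dag=B^\dag(x_j)$. The $x_j$ form a basis, since $v\ne0$ on the lattice. Moreover $K_j=\frac12E(x_j,x_j)$, and
\begin{align}
[K_j,E(x,y)]=\Omega(x_j,x)E(x_j,y)+\Omega(x_j,y)E(x,x_j).
\label{lie}
\end{align}

Join the sites $i$ and $j$ if $\Omega(x_i,x_j)=L^{-1}\sum_pe^{ip(i-j)}u(p)v(p)$ is nonzero. If this graph were disconnected, all frequencies of the trigonometric polynomial $uv$ would be multiples of some $d>1$. Its top frequency is $2m+1$, so $d$ would be odd. Then $uv$ would vanish at $2\pi/d\in(0,\pi)$, because it vanishes at $0$. We have excluded such zeros, so the graph is connected.

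By Eq.~\eqref{lie} and induction on the graph distance between $i$ and $j$, every $E(x_i,x_j)$ is obtained from the $K_j$ by commutators. Thus the $K_j$ generate $\mathfrak{sp}(L,\mathbb C)$.

\emph{Invariant subspaces.} We use the standard decomposition of exterior powers under the symplectic algebra \cite{Fulton}. The $N$-particle space is the direct sum of the pairwise inequivalent irreducible subspaces
\begin{align}
(Q^\dag)^{N/2-s}\mathcal P_s,\qquad0\le2s\le\min(N,L-N).
\end{align}
Here $\mathcal P_s$ consists of the $2s$-particle vectors annihilated by the contraction $\sum_{p>0}\varphi_p^{-1}c_{-p}c_p$. Every nonzero subspace invariant under all $K_j$ contains one of these summands.

The equation $\varphi_p^2=\mathrm{const}>0$ is a polynomial equation of degree $2m+1\le r$ in $\cos p$. So each value of $\varphi_p^2$ is taken by at most $r$ positive momenta. Sort the $L/2$ positive momenta by this value, and match the $i$th with the $(i+\lfloor L/4\rfloor)$th for $i\le\lfloor L/4\rfloor$. Since $L>4r$, this gives $\lfloor L/4\rfloor\ge s$ disjoint couples $(p_i,q_i)$ with $\varphi_{p_i}^2\ne\varphi_{q_i}^2$. The $s$th summand contains the vector
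\begin{align}
(Q^\dag)^{N/2-s}\prod_{i=1}^s(b_{p_i}^\dag-b_{q_i}^\dag)|0\rangle .
\end{align}
Because $(b_p^\dag+b_q^\dag)(b_p^\dag-b_q^\dag)=0$, only the other $L/2-2s\ge N/2-s$ pairs contribute to $Q^\dag$ here. The overlap of this vector with $|D\rangle$ is therefore a positive multiple of $\prod_i(\varphi_{p_i}^2-\varphi_{q_i}^2)\ne0$. Thus no nonzero invariant subspace is orthogonal to $|D\rangle$.

\emph{Convergence.} We finish with the usual invariant-subspace argument for dark states \cite{Kraus08}. Since $\mathcal L^\dag(|D\rangle\langle D|)\ge0$, the operator $e^{t\mathcal L^\dag}(|D\rangle\langle D|)$ increases to a limit $\Theta\le1$. This limit satisfies $\mathcal L^\dag\Theta=0$ and $\Theta|D\rangle=|D\rangle$.

Let $\vartheta$ be the lowest eigenvalue of $\Theta$, and let $\phi$ be a corresponding eigenvector. Then
\begin{align}
0=\langle\phi|\mathcal L^\dag(\Theta-\vartheta)|\phi\rangle=\epsilon\sum_j\langle K_j\phi|(\Theta-\vartheta)|K_j\phi\rangle ,
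\end{align}
so the lowest eigenspace is invariant under all $K_j$. If $\vartheta<1$, it would be orthogonal to $|D\rangle$, which is impossible. Hence $\Theta=1$, and $\langle D|\rho(t)|D\rangle\to1$ for every initial state. This proves Theorem 2(c).

\section{Detailed derivation of spontaneous rectification}
\label{appE}

The exchange $c_j\leftrightarrow c_j^\dag$ preserves $I$, $X$, and both symmetries. It maps $\nu$ to $1-\nu$ and reverses the sign of $E_k$ in the Hamiltonian and in the heat bath. That sign plays no role here or in Appendix~\ref{appA}, so we assume $\nu\le1/2$.

\subsection{Comparison with the classical process}

Let $\mathcal G_0$ be the generator \eqref{gen} with the rates \eqref{W0}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\psi(Z)$ be a weight, and let $F(Z)$ be real with $|F(Z+1)-F(Z)|\le3\psi(Z)$. For $\geqm\le1/2$, in the limit \eqref{limit},
\begin{align}
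|\av{\mathcal G_0F}|\le\xi L\av\psi,\qquad\xi=C_1\left(R^{-1/2}+\geqm\right)+o(1),
\label{compare}
\end{align}
where $C_1$ depends only on $g$ and $\beta$.}\medskip

\emph{Proof.} We evaluate Eq.~\eqref{stat}. Constants below are independent of $R$, whereas the $o(1)$ terms may depend on it. The heat bath contributes a diagonal operator bounded by $C\geqm L\psi$.

\emph{Step 1: replacing $M_j$ by its diagonal part.} The operator $M_j$ has the form \eqref{bilinear} with kernel
\begin{align}
D_R(l-k)\left[f_{V_+}(k)f_{V_+}(l)-f_{V_-}(k)f_{V_-}(l)\right],\qquad D_R(q)=\frac1{2R+1}\sum_{|s|\le R}e^{iqs}.
\end{align}
The bracket is bounded by one, and $\sum_q|D_R(q)|^2=L/(2R+1)$. Write $M_j=\mu+\tilde M_j$, where
\begin{align}
\mu=\frac1L\sum_k\left[f_{V_+}(k)^2-f_{V_-}(k)^2\right]n_k
\end{align}
collects the terms with $k=l$.

Define the seminorm $\|B\|_\rho=\av{B^\dag B}^{1/2}$, and let $h(Z)$ be real with $h^2\le C\psi$. The component $\tilde M_j^{(d)}$ is obtained by restricting the kernel to $\sigma_l-\sigma_k=d$, and $\tilde M_j^{(d)\dag}\tilde M_j^{(d)}$ commutes with $Z$. Therefore $\sum_jh\tilde M_j^{(d)\dag}\tilde M_j^{(d)}h$ has the form \eqref{form}, with $|h_{qkk'}|\le C|D_R(q)|^2\psi$. For each $q$, at most $2L$ terms are resonant. We bound these by Eq.~\eqref{single} and the others by Lemma 1, and obtain
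\begin{align}
\sum_j\|\tilde M_j^{(d)}h\|_\rho^2\le\left[C/R+o(1)\right]L\av\psi .
\label{fluct}
\end{align}

Put $\ell_j=c_j[V_\pm]^\dag c_j[V_\mp]$, which has norm at most one. Split $K_{j\pm}=K_j^0+K_j^1$, with $K_j^0=\ell_j(\alpha\pm\mu)$ and $K_j^1=\pm\ell_j\tilde M_j$. For $a,b\in\{0,1\}$, the Cauchy--Schwarz inequality gives
\begin{align}
|\av{K_j^{a\dag}[F,K_j^b]}|\le\|\psi^{1/2}K_j^a\|_\rho\;\|\psi^{-1/2}[F,K_j^b]\|_\rho .
\end{align}

Decompose each operator into components and move the functions of $Z$ to the right. Then $\psi^{1/2}K_j^1$ and $\psi^{-1/2}[F,K_j^1]$ are sums of at most $25$ terms $\ell_j^{(d')}\tilde M_j^{(d)}h(Z)$ with $h^2\le C\psi$. These are controlled by Eq.~\eqref{fluct}. In the same way, each of the two seminorms involving $K_j^0$ is at most $C\av\psi^{1/2}$.

A second Cauchy--Schwarz inequality, in the sum over $j$, shows that replacing $K_{j\pm}$ by $K_j^0$ changes Eq.~\eqref{stat} by at most $[CR^{-1/2}+o(1)]L\av\psi$.

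\emph{Step 2: removing the off-diagonal terms.} Each remaining family has the form $c_j[\Gamma']^\dag c_j[\Gamma]\,\tau$. Here $\Gamma$ and $\Gamma'$ are disjoint, and $\tau$ is the bounded diagonal operator $\alpha\pm\mu$ or $\sqrt g$. Its contribution is Eq.~\eqref{expand} with $\Delta(k,l)=f_\Gamma(k)f_{\Gamma'}(l)$, multiplied by $\tau$ on both sides. Moving the left factor $\tau$ through a monomial gives another diagonal operator with the same bound. By Lemma 1, the nonresonant terms thus contribute $o(L)\av\psi$.

The Fej\'er kernel has first absolute moment $O(R^{-1}\ln R)$, and each of our sets consists of at most two arcs. Hence
\begin{align}
\frac1L\sum_k|f_\Gamma(k)-1_\Gamma(k)|\le CR^{-1/2}+o(1).
\label{fejer}
\end{align}
All our sets are invariant under $k\to\pi-k$. A resonant term with $k'+q=\pi-k$ therefore carries the factor
\begin{align}
f_\Gamma(k)f_{\Gamma'}(k)\le|f_\Gamma(k)-1_\Gamma(k)|+|f_{\Gamma'}(k)-1_{\Gamma'}(k)| .
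\end{align}
By Eqs.~\eqref{single} and \eqref{fejer}, these terms contribute at most $[CR^{-1/2}+o(1)]L\av\psi$.

\emph{Step 3: the diagonal terms.} The terms with $k'=k$ give
\begin{align}
\frac{\tau^2}L\sum_{k,l}f_\Gamma(k)^2f_{\Gamma'}(l)^2\,\nabla_{kl}F .
\end{align}
By Eq.~\eqref{fejer}, we may replace each $f_\Gamma^2$ by $1_\Gamma$, and $\mu$ by $X$, with an error of the same size. The sum over the four families is then $\mathcal G_0F$. Dividing Eq.~\eqref{stat} by $\gneqm\ge1/2$ proves the lemma. \hfill$\square$

\subsection{Concentration of the current}

We apply Lemma 2 to two exponential test functions, as in the drift method for Markov chains \cite{Hajek}. The parameters are fixed in the following order.

First set $y=\delta/24$ and $g=6/y^2$. Next choose $\alpha$ and $0<x_0<x_1<X_*$ with $\nu-x_0<\delta/6$. By Eqs.~\eqref{wpm} and \eqref{landau}, on $[0,x_1]$ we have $w_+>0$ and $w_+\ge w_-$, with $w_+=w_-$ only at zero. We can thus fix $\lambda\in(0,1]$ such that
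\begin{align}
e^{-2\lambda}w_+>e^{2\lambda}w_-\qquad\text{on }[x_0/4,x_1].
\label{lambda}
\end{align}
The values of $R$ and $\gamma_0$ are chosen last.

\emph{Almost all particles move in one direction.} Take $Z=LX$ and
\begin{align}
\psi(Z)=e^{-\lambda\left||Z|-Lx_0/2\right|},\qquad F(Z)=\int_0^{|Z|}e^{-\lambda|s-Lx_0/2|}\,ds .
\end{align}
These satisfy the hypotheses of Lemma 2, and
\begin{align}
\mathcal G_0F=L\sum_\pm\left[w_\pm(X)+o(1)\right]\left[F(Z\pm2)-F(Z)\right].
\end{align}
Since $F$ is even and $w_\pm(-X)=w_\mp(X)$, it suffices to estimate this for $Z\ge0$.

For $0\le Z\le Lx_0/2-2$, we have $F(Z+2)-F(Z)\ge2(1+\lambda)\psi$ and $F(Z)-F(Z-2)\le2\psi$. Hence
\begin{align}
\mathcal G_0F\ge2L\psi\left[\lambda w_+-o(1)\right].
\end{align}
This is positive even at $X=0$, where the drift vanishes. For $Lx_0/2-2<Z\le Lx_1$, we have
\begin{align}
\mathcal G_0F\ge2L\psi\left[e^{-2\lambda}w_+-e^{2\lambda}w_--o(1)\right].
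\end{align}
By Eq.~\eqref{lambda}, there is a constant $c_1>0$, independent of $R$ and $\geqm$, such that $\mathcal G_0F\ge c_1L\psi$ for $|X|\le x_1$ and large $L$. Elsewhere $\mathcal G_0F\ge-CL\psi$.

Now choose $R$ and $\gamma_0\le1/2$ so that $\xi\le\min(1,c_1/2)$ for all $\geqm\le\gamma_0$ and large $L$. Equation~\eqref{compare} then gives
\begin{align}
\av{\psi\,1_{|X|\le x_1}}\le C\av{\psi\,1_{|X|>x_1}}\le Ce^{-\lambda L(x_1-x_0/2)} .
\end{align}
Since $\psi\ge e^{-\lambda Lx_0/2}$ for $|X|\le x_0$, we conclude that
\begin{align}
\Pr(|X|\le x_0)\le Ce^{-\lambda L(x_1-x_0)} .
\label{Xbound}
\end{align}

\emph{Almost no particle is slow.} Now let $Z=LY$ be the number of particles in $U_+\cup U_-$, and take $F=\psi=e^Z$. Under $\mathcal G_0$, this $Z$ changes in steps of one. It increases only through reversals, whose total rate is at most $L$ for large $L$.

Each of the arcs $S_\pm$ has $N+o(L)$ modes and at most $N-LY$ particles, so it has at least $LY-o(L)$ holes. Thus $Z$ decreases at a rate of at least $gL[Y^2-o(1)]$, and
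\begin{align}
\mathcal G_0F\le L\psi\left[e-1-(1-e^{-1})gY^2+o(1)\right].
\end{align}
For large $L$ the bracket is at most $2$ everywhere, and at most $-2$ for $Y\ge y$. With $\xi\le1$, Eq.~\eqref{compare} gives $\av{\psi1_{Y\ge y}}\le3\av{\psi1_{Y<y}}\le3e^{Ly}$. Hence
\begin{align}
\Pr(Y\ge2y)\le3e^{-Ly}.
\label{Ybound}
\end{align}

\emph{The current.} Suppose that $X>x_0$ and $Y<2y$. The density of particles outside $S_+$ is then at most $(\nu-x_0)/2+2y+o(1)\le\delta/6+o(1)$. Each of them lowers $\sum_k\sin k\;n_k$ by at most two, compared with the filled arc. For large $L$, therefore,
\begin{align}
I\ge I_{\max}-\tfrac23\delta-o(1)>I_{\max}-\delta .
\end{align}
The case $X<-x_0$ is the mirror image. The NESS is unique, hence inversion symmetric, so the two signs are equally likely. Equations~\eqref{Xbound} and \eqref{Ybound} now give Eq.~\eqref{ssb}.

\subsection{Lifetime of the two branches}

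Let $\Pi$ project onto $X>0$, and let $\Pi_0$ project onto $|LX|\le8$. Since $[\Pi,H_0]=0$ and $\Pi\mathcal L(\rho)\Pi=0$,
\begin{align}
\mathcal L(\Pi\rho\Pi)=\epsilon\sum_K\gamma_K\Big([K,\Pi]\rho\Pi K^\dag+\Pi K\rho[\Pi,K^\dag]-\tfrac12[K^\dag K,\Pi]\rho\Pi-\tfrac12\Pi\rho[\Pi,K^\dag K]\Big).
\end{align}
The operators $K$ and $K^\dag K$ change $LX$ by at most $8$. A factor $\Pi_0$ can therefore be inserted between $\rho$ and each commutator. Using $\|\Pi_0\rho\|_1\le\av{\Pi_0}^{1/2}$ and $\sum_K\|K\|^2\le CL$, we find
\begin{align}
\|\mathcal L(\Pi\rho\Pi)\|_1\le C\epsilon L\av{\Pi_0}^{1/2}.
\end{align}
By Eq.~\eqref{Xbound}, $\av{\Pi_0}$ is exponentially small and $\av\Pi\to1/2$. The semigroup contracts the trace norm of Hermitian operators, so $\|e^{t\mathcal L}\rho_+-\rho_+\|_1\le t\|\mathcal L\rho_+\|_1$. The same holds for $\rho_-$. After decreasing $c$, this is Eq.~\eqref{life}, and Theorem 3 is proved.

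\begin{thebibliography}{99}
\bibitem{Diehl08} S. Diehl, A. Micheli, A. Kantian, B. Kraus, H. P. B\"uchler, and P. Zoller, Nat. Phys. \textbf{4}, 878 (2008).
\bibitem{Kraus08} B. Kraus, H. P. B\"uchler, S. Diehl, A. Kantian, A. Micheli, and P. Zoller, Phys. Rev. A \textbf{78}, 042307 (2008).
\bibitem{Keck18} M. Keck, D. Rossini, and R. Fazio, Phys. Rev. A \textbf{98}, 053812 (2018).
\bibitem{Lange} F. Lange, Z. Lenar\v{c}i\v{c}, and A. Rosch, Nat. Commun. \textbf{8}, 15767 (2017); Phys. Rev. B \textbf{97}, 165138 (2018).
\bibitem{YAK} K. Yamamoto, Y. Ashida, and N. Kawakami, \emph{Rectification in Nonequilibrium Steady States of Open Many-Body Systems}, arXiv:2009.00838.
\bibitem{Antonic} L. Antonic, Y. Kafri, D. Podolsky, and A. M. Turner, arXiv:2405.05946.
\bibitem{Marche} A. March\'e, H. Yoshida, A. Nardin, H. Katsura, and L. Mazza, arXiv:2601.08606.
\bibitem{Halati} C.-M. Halati and J.-S. Bernier, arXiv:2607.15767.
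\bibitem{Khasseh} R. Khasseh, S. Wald, R. Moessner, C. A. Weber, and M. Heyl, arXiv:2308.01603.
\bibitem{Assent} K. L. Assent, E. Strauch, S. H. L. Klapp, A. Eckardt, and A. Schnell, arXiv:2606.18091.
\bibitem{Solon} A. P. Solon and J. Tailleur, Phys. Rev. Lett. \textbf{111}, 078101 (2013).
\bibitem{Takasan} K. Takasan, K. Adachi, and K. Kawaguchi, Phys. Rev. Research \textbf{6}, 023096 (2024).
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{Newman} D. J. Newman, Michigan Math. J. \textbf{11}, 11 (1964).
\bibitem{Ganelius} T. Ganelius, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{2}, 129 (1976).
\bibitem{Tanaka} K. Tanaka, T. Okayama, and M. Sugihara, \emph{An optimal approximation formula for functions with singularities}, J. Approx. Theory \textbf{234}, 82 (2018); arXiv:1610.06844.
\bibitem{Vyacheslavov} N. S. Vyacheslavov, Math. USSR Izv. \textbf{16}, 83 (1981).
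\bibitem{Franco} A. Franco-Rubio and J. I. Cirac, arXiv:2204.02478.
\bibitem{Westhoff} P. Westhoff, S. Murciano, and M. Moroder, arXiv:2610.13784.
\bibitem{Diehl11} S. Diehl, E. Rico, M. A. Baranov, and P. Zoller, Nat. Phys. \textbf{7}, 971 (2011).
\bibitem{Iemini} F. Iemini, D. Rossini, R. Fazio, S. Diehl, and L. Mazza, arXiv:1512.04413.
\bibitem{Fagotti} M. Fagotti, J. Stat. Mech. (2014) P03016.
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985), Chap.~VIII.
\bibitem{Fulton} W. Fulton and J. Harris, \emph{Representation Theory: A First Course} (Springer, New York, 1991), Sec.~17.2.
\bibitem{Hajek} B. Hajek, Adv. Appl. Probab. \textbf{14}, 502 (1982).
\end{thebibliography}

\end{document}
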